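\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{maintheorem}{Main Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Int}{\operatorname{Int}}
\newcommand{\csi}{\mathbin{\natural}}
\newcommand{\cs}{\mathbin{\#}}

\begin{document}
\title{Connected sum at infinity and escaping loops}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The connected sum at infinity of two open manifolds is formed along a proper ray in each. Calcut and Haggerty showed that its proper homotopy type can depend on the rays, even for one-ended $4$-manifolds. We give a short proof of their theorem that uses no cohomology. One of our two sums contains a loop of infinite order that can be homotoped off every compact set, and the other does not.
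\end{abstract}

\maketitle

\section{Introduction}
\label{sec:introduction}

Boundary connected sum joins two manifolds along a disk in each boundary.
Its counterpart for open manifolds is connected sum at infinity (CSI), or end sum, in which proper rays take the place of the disks.
Gompf (1985)~\cite{gompf} used CSI to construct exotic smoothings of $\R^4$, and Calcut, King, and Siebenmann (2012)~\cite{cks} developed its general theory.

In dimension $3$ rays can knot, and Myers (1999)~\cite{myers} obtained uncountably many manifolds by summing two copies of $\R^3$.
In higher dimensions, Calcut and Gompf (2019)~\cite{cg} showed that the rays are irrelevant for one-ended summands that satisfy the Mittag-Leffler condition.
Siebenmann had conjectured that the rays do matter in general~\cite{cks}, and this was confirmed by Calcut and Haggerty (2014)~\cite{ch}.
Our aim is a short proof of their theorem.

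\begin{maintheorem}
For infinitely many pairs $(M,N)$ of open, one-ended $4$-manifolds, the proper homotopy type of the CSI of $M$ and $N$ depends on the chosen rays.
\end{maintheorem}

Here is the idea.
Let $N$ be the product of a punctured lens space with $\R$, and form $M$ by joining $N$ to $\R^4$ along infinitely many $3$-spheres.
Sum $M$ with another copy of $N$.
If the ray in $M$ lies on the $N$ side of the spheres, then the two lens space generators can travel to infinity together, and their product has infinite order.
If the ray lies on the $\R^4$ side, then the spheres cut the sum into two pieces with finite fundamental groups.
This forces every loop that can travel to infinity to have finite order.
As in~\cite{ch}, the summand $N$ is collared at infinity and only the ray in $M$ is changed.

The plan of the construction, a ladder with one ray on each side, is due to Calcut and Haggerty, who credit Siebenmann with ladder manifolds.
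Our $M$ is a ladder sum in the sense of~\cite[\S3]{cg}.
What changes is the way the two sums are told apart.
The proof in~\cite{ch}, which is sketched again in~\cite[Ex.~3.2]{cg}, computes the cohomology algebra at infinity of a ladder and then compares cup products.
Calcut, Guilbault, and Haggerty (2022)~\cite{cgh} and Bass and Calcut (2025)~\cite{bc} developed that method further, proving King's formula for the cohomology algebra at infinity of a CSI.
In~\cite{cgh} it yields uncountably many sums from a single pair, a later result that we do not reprove.

We choose summands in which the lens space loops remain essential, so that we can work in the ordinary fundamental group.
No limits of groups, cup products, or duality are needed.
The computation at infinity is replaced by one application of the Mayer--Vietoris sequence to an annulus (Lemma~\ref{lem:annulus}).
Pushing loops to infinity is a familiar device.
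Its based form appears in the theory of semistability, where dependence on the base ray is well known~\cite[Ch.~16]{geoghegan}, and in Sormani's loops to infinity property~\cite{sormani}.
We know of no earlier use of it to distinguish CSI sums.

Section~\ref{sec:notation} recalls CSI and defines the invariant.
Section~\ref{sec:ladders} builds the manifolds, and Section~\ref{sec:escaping} contains the annulus lemma.
The Main Theorem is deduced in Section~\ref{sec:proof}.
Section~\ref{sec:generalization}, which is not needed for that proof, treats all dimensions $m\geq3$ and the original examples of~\cite{ch}.

\section{Notation and Definitions}
\label{sec:notation}

All manifolds are smooth, connected, and oriented.
\emph{Open} means noncompact and without boundary.
An open manifold is \emph{one-ended} if each compact subset lies in a compact subset with connected complement.
Maps under which compact sets have compact preimages are \emph{proper}, and a properly embedded copy of $[0,\infty)$ is a \emph{ray}.
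A ray $r$ in an open $m$-manifold has a smooth, closed regular neighborhood $\nu r$, which is a closed half-space with boundary $\R^{m-1}$.

\begin{definition}[Connected Sum at Infinity]
Given rays $r\subset M$ and $s\subset N$ in open $m$-manifolds, the manifold $(M,r)\csi(N,s)$ is the union of $M-\Int\nu r$ and $N-\Int\nu s$, glued by an orientation reversing diffeomorphism of their boundaries.
\end{definition}

Up to diffeomorphism, the result does not depend on the neighborhoods or on the gluing map~\cite{cks}.
We use two standard facts about fundamental groups.

\begin{enumerate}[label=(\Alph*),leftmargin=*]
\item\label{fact:sum}
$\pi_1\bigl((M,r)\csi(N,s)\bigr)\cong\pi_1(M)*\pi_1(N)$.
Indeed, a half-space deformation retracts to its boundary, so $M$ and $N$ deformation retract to $M-\Int\nu r$ and $N-\Int\nu s$.
These are glued along $\R^{m-1}$, and van Kampen's theorem applies.

\item\label{fact:balls}
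In dimension $m\geq3$, deleting a locally finite family of disjoint smooth closed $m$-balls, or their interiors, preserves connectedness and $\pi_1$.
This holds by general position with respect to the centers of the balls.
\end{enumerate}

A \emph{loop} in $W$ is a map $\gamma\colon S^1\to W$.
All homotopies of loops are free.
The \emph{order} of $\gamma$ is the order of its class in $\pi_1(W,\gamma(1))$, and it is unchanged by homotopy.

\begin{definition}[Escaping Loop]
A loop in $W$ \emph{escapes} if, for each compact $K\subset W$, it is homotopic in $W$ to a loop disjoint from $K$.
\end{definition}

\begin{lemma}\label{lem:invariance}
A proper homotopy equivalence $f\colon W\to W'$ sends each escaping loop $\gamma$ to an escaping loop of the same order.
\end{lemma}

\begin{proof}
Given a compact $K\subset W'$, homotope $\gamma$ off the compact set $f^{-1}(K)$ and compose the homotopy with $f$.
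Order is preserved because $f$ induces an isomorphism on $\pi_1$.
\end{proof}

\section{Ladder Sums}
\label{sec:ladders}

Let $F$ be an open $(m-1)$-manifold, where $m\geq3$.
Fix an oriented chart $\R^{m-1}\subset F$ with closed unit ball $B$, and put
\[
	N(F):=F\times\R\ \supset\ \R^{m-1}\times\R=\R^m.
\]
Call the last coordinate \emph{height}.
For each integer $j\geq1$, let $D_j\subset\R^m$ be the closed unit ball centered at $(0,-3j)$, and let $S_j:=\partial D_j$.
Write $D:=\bigcup_j D_j$ and $S:=\bigcup_j S_j$.

\begin{definition}[Ladder Sum]
The open $m$-manifold $M(F)$ is obtained from disjoint copies of the two \emph{sheets}
\[
	P:=N(F)-\Int D \qquad\text{and}\qquad P':=\R^m-\Int D
\]
by gluing along $S$ by the identity.
It is oriented by keeping the orientation of $P$ and reversing that of $P'$.
The \emph{folding map} $M(F)\to N(F)$ is the inclusion on each sheet.
\end{definition}

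\begin{lemma}\label{lem:one_end}
The manifolds $N(F)$ and $M(F)$ are one-ended.
\end{lemma}

\begin{proof}
Let $K:=C\times[-t,t]$, where $C\subset F$ is a compact set containing $B$ and $t=3n+\frac32$ for an integer $n\geq1$.
Then $N(F)-K$ is connected, being the union of $F\times(t,\infty)$, $F\times(-\infty,-t)$, and the vertical lines over the nonempty set $F-C$.
Each compact subset of $N(F)$ lies in such a $K$, so $N(F)$ is one-ended.

Let $K'\subset\R^m$ be a set of the same form, with $\R^{m-1}$ in place of $F$ and with the same $t$.
Both $K$ and $K'$ contain $D_1,\dots,D_n$ and miss the other balls.
Each compact subset of $M(F)$ lies in some compact set $(P\cap K)\cup(P'\cap K')$.
The complement of this set is the union of $P-K$ and $P'-K'$, which are connected by~\ref{fact:balls} and share $S_{n+1}$.
\end{proof}

The spheres run downward, and our rays will run upward.
Let $s:=\{0\}\times[1,\infty)\subset\R^m$.
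Take $\nu s$ to be $B\times[1,\infty)$ with a smooth, rotationally symmetric cap attached underneath at positive heights.
Since $\nu s$ misses $D$, the ray $s$ has two copies $r\subset P$ and $r'\subset P'$ in $M(F)$, each with its own copy of $\nu s$.

Let $G$ be a second open $(m-1)$-manifold with an oriented chart, so that $s$ is also a ray in $N(G)$.
The two sums to be compared are
\begin{equation}\label{eq:sums}
	W:=(M(F),r)\csi(N(G),s) \qquad\text{and}\qquad W':=(M(F),r')\csi(N(G),s).
\end{equation}
Glue the copies of $\partial\nu s$ by reflection in the first coordinate for $W$, and by the identity for $W'$.
Both gluings reverse orientation and preserve height.
Height is therefore a continuous function on each sum, and so is bounded on compact sets.
In particular, the spheres $S_j$ form a locally finite family in each sum.
They cut each sum into two components:
\begin{align}
	W-S&=\bigl[(N(F)-D,r)\csi(N(G),s)\bigr]\ \sqcup\ \bigl[\R^m-D\bigr],\label{eq:cut}\\
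	W'-S&=\bigl[N(F)-D\bigr]\ \sqcup\ \bigl[(\R^m-D,r')\csi(N(G),s)\bigr].\label{eq:cutprime}
\end{align}

\section{Escaping Loops}
\label{sec:escaping}

By definition, an escaping loop can be moved off any finite number of the spheres $S_j$.
The next lemma moves a power of it off all of them at once.

\begin{lemma}\label{lem:annulus}
Let $T$ be the union of a locally finite family of pairwise disjoint compact sets in a manifold $X$.
If $\gamma$ is an escaping loop in $X$, then $\gamma^d$ is homotopic to a loop in $X-T$ for some integer $d\neq0$.
\end{lemma}

\begin{proof}
The loop $\gamma$ meets only finitely many members of the family.
Let $T_1$ be their union, which is compact.
Let $T_0$ be the union of the other members, which is closed.
Put $A:=S^1\times[0,1]$, and choose a homotopy $h\colon A\to X$ from $\gamma$ to a loop that misses $T_1$.
For $i=0,1$, the open set
\[
	U_i:=A-h^{-1}(T_i)
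\]
contains the circle $c_i:=S^1\times\{i\}$.
Since $T_0$ and $T_1$ are disjoint, $U_0\cup U_1=A$.
Consider the Mayer--Vietoris sequence
\[
	H_1(U_0\cap U_1)\longrightarrow H_1(U_0)\oplus H_1(U_1)\longrightarrow H_1(A).
\]
The circles $c_0$ and $c_1$ represent the same generator of $H_1(A)\cong\Z$, so by exactness this generator comes from $H_1(U_0\cap U_1)$.
First homology is generated by loops.
Hence some loop $\lambda$ in $U_0\cap U_1$ is nonzero in $H_1(A)$, that is, $\lambda$ is homotopic in $A$ to $c_0^d$ with $d\neq0$.
Then $h\circ\lambda$ misses $T$ and is homotopic to $\gamma^d$.
\end{proof}

\section{Proof of the Main Theorem}
\label{sec:proof}

\begin{theorem}\label{thm:main_examples}
If $\pi_1(F)$ and $\pi_1(G)$ are finite and nontrivial, then the sums $W$ and $W'$ in~\eqref{eq:sums} have different proper homotopy types.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:invariance}, it suffices to show that $W$ has an escaping loop of infinite order and that $W'$ has none.

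In $W$, the subsets $(F-\Int B)\times[1,\infty)$ of $P$ and $(G-\Int B)\times[1,\infty)$ of $N(G)$ fit together to form $(F\cs G)\times[1,\infty)$.
Every loop in this product escapes, by upward translation.
At height $1$, choose loops $\alpha$ in $F-\Int B$ and $\beta$ in $G-\Int B$ that have a common base point on the gluing sphere and are essential in $F$ and in $G$, respectively.
Then $\beta$ is essential in $N(G)$, and the folding map shows that $\alpha$ is essential in $M(F)$.
By~\ref{fact:sum}, the escaping loop $\alpha\beta$ is a product of nontrivial elements from the two free factors of $\pi_1(W)$.
Its positive powers are nonempty reduced words, so it has infinite order.

By~\ref{fact:sum} and~\ref{fact:balls}, the two components of $W'-S$ in~\eqref{eq:cutprime} have fundamental groups $\pi_1(F)$ and $\pi_1(G)$.
So every loop in $W'-S$ has finite order.
By Lemma~\ref{lem:annulus}, each escaping loop in $W'$ has a nonzero power homotopic to such a loop, and therefore has finite order itself.
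\end{proof}

\begin{proof}[Proof of the Main Theorem]
For each integer $k\geq2$, let $F_k$ be the lens space $L_k:=L(k,1)$ with one point removed, so that $\pi_1(F_k)\cong\Z_k$.
The open $4$-manifolds $M_k:=M(F_k)$ and $N_k:=N(F_k)$ are one-ended by Lemma~\ref{lem:one_end}.
By Theorem~\ref{thm:main_examples}, the proper homotopy type of their CSI depends on the ray in $M_k$.
Different values of $k$ give different pairs, since $\pi_1(N_k)\cong\Z_k$.
\end{proof}

\begin{remark}
The Mayer--Vietoris sequence of the two sheets shows that $H_1(M_k)$ is the direct sum of $\Z_k$ and a free abelian group of infinite rank.
So no two of the manifolds $M_2,N_2,M_3,N_3,\dots$ are homotopy equivalent.
Also, $F_k$ is the interior of a compact manifold, and hence so is $N_k$.
Thus $N_k$ is collared at infinity.
\end{remark}

\section{Generalizations of the Main Examples}
\label{sec:generalization}

The same lemmas apply in other dimensions and to other summands.

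\begin{enumerate}[label=(\arabic*),leftmargin=*]
\item
Taking $F=G=F_k\times\R^{m-4}$ in Theorem~\ref{thm:main_examples} proves the Main Theorem in every dimension $m\geq4$.

\item
In dimension $3$, we use rational homology in place of orders.
Let $F=G$ be a once-punctured closed surface of genus $g\geq1$.
For a manifold $X$, let $E(X)\subset H_1(X;\Q)$ be the set of rational multiples of classes of escaping loops.
By Lemma~\ref{lem:invariance}, applied to an equivalence and to its inverse, whether $E(X)$ is a linear subspace depends only on the proper homotopy type of $X$.

By~\ref{fact:sum}, both $W$ and $W'$ have first rational homology $H_1(M(F);\Q)\oplus H_1(N(G);\Q)$.
Let $V_F$ be the image of $H_1(P;\Q)$ in the first summand, and let $V_G$ be the second summand.
Both have dimension $2g$, the former by~\ref{fact:balls} and the folding map.
We claim that
\[
	E(W)=V_F\oplus V_G \qquad\text{and}\qquad E(W')=V_F\cup V_G.
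\]
Lemma~\ref{lem:annulus}, together with~\eqref{eq:cut} and~\eqref{eq:cutprime}, gives both inclusions from left to right.
Conversely, each element of $V_F$ or $V_G$ is a rational multiple of the class of a loop at height $1$ in $F-\Int B$ or $G-\Int B$, respectively.
These loops escape upward in either sum.
In $W$ they lie in the connected surface $F\cs G$, all of whose loops escape upward, so we obtain all of $V_F\oplus V_G$.
This proves the claim.

Thus $E(W)$ is a subspace and $E(W')$ is not.
Varying $g$ gives infinitely many pairs of $3$-manifolds, distinguished by the rank of $H_1(N(G))$.

\item
Lemma~\ref{lem:annulus} also distinguishes the original sums of~\cite{ch}, if it is applied near infinity.
For closed $3$-manifolds $X$ and $Y$, the ladder manifold $\mathbb{L}(X,Y)$ is formed from $[0,\infty)\times X$ and $[0,\infty)\times Y$ by joining them with one tube $D^1\times S^3$ between heights $j$ and $j+1$, for each $j\geq0$.
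The feet of the tubes lie over fixed balls in $X$ and $Y$.
The two sums in~\cite{ch}, say $Z$ and $Z'$, are $\mathbb{L}(L_k\cs L_k,S^3)$ and $\mathbb{L}(L_k,L_k)$ with compact caps attached.
Write $Z_j$ and $Z'_j$ for the parts of these ladders at heights at least $j$.

Suppose that $f\colon Z\to Z'$ and $f'\colon Z'\to Z$ are proper and that $f'\circ f$ is properly homotopic to the identity.
Choose $i$ with $f'(Z'_i)\subset Z_0$.
Then choose $j$ so that $f(Z_j)\subset Z'_i$ and the homotopy keeps $Z_j$ inside $Z_0$.
Let $\gamma$ be a loop of infinite order in $\{j\}\times(L_k\cs L_k)$ that avoids the fixed ball.
By van Kampen's theorem, $\pi_1(L_k\cs L_k)$ is a free factor of $\pi_1(Z_0)$, so $\gamma$ has infinite order in $Z_0$.
Since $f'\circ f\circ\gamma$ is homotopic to $\gamma$ in $Z_0$, the loop $f\circ\gamma$ has infinite order in $Z'_i$.
Translating $\gamma$ upward and applying $f$ shows that $f\circ\gamma$ escapes in $Z'_i$.
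But the central spheres of the tubes cut $Z'_i$ into two pieces with fundamental group $\Z_k$, and this contradicts Lemma~\ref{lem:annulus}.
\end{enumerate}

\begin{thebibliography}{9}

\bibitem{bc}
W.~G. Bass and J.~S. Calcut, \emph{Ends and end cohomology}, Expo. Math. \textbf{43} (2025), 125692.

\bibitem{cg}
J.~S. Calcut and R.~E. Gompf, \emph{On uniqueness of end sums and $1$-handles at infinity}, Algebr. Geom. Topol. \textbf{19} (2019), 1299--1339.

\bibitem{cgh}
J.~S. Calcut, C.~R. Guilbault, and P.~V. Haggerty, \emph{Extreme nonuniqueness of end-sum}, J. Topol. Anal. \textbf{14} (2022), 461--503.

\bibitem{ch}
J.~S. Calcut and P.~V. Haggerty, \emph{Connected sum at infinity and $4$-manifolds}, Algebr. Geom. Topol. \textbf{14} (2014), 3281--3303; arXiv:1304.8097.

\bibitem{cks}
J.~S. Calcut, H.~C. King, and L.~C. Siebenmann, \emph{Connected sum at infinity and Cantrell--Stallings hyperplane unknotting}, Rocky Mountain J. Math. \textbf{42} (2012), 1803--1862.

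\bibitem{geoghegan}
R.~Geoghegan, \emph{Topological methods in group theory}, Grad. Texts in Math. \textbf{243}, Springer, New York, 2008.

\bibitem{gompf}
R.~E. Gompf, \emph{An infinite set of exotic $\R^4$'s}, J. Differential Geom. \textbf{21} (1985), 283--300.

\bibitem{myers}
R.~Myers, \emph{End sums of irreducible open $3$-manifolds}, Quart. J. Math. Oxford Ser. (2) \textbf{50} (1999), 49--70.

\bibitem{sormani}
C.~Sormani, \emph{On loops representing elements of the fundamental group of a complete manifold with nonnegative Ricci curvature}, Indiana Univ. Math. J. \textbf{50} (2001), 1867--1883.

\end{thebibliography}

\end{document}
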